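\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\BB}{\mathscr B}
\newcommand{\TT}{\mathscr T}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathrm R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
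\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}

\title[Constant groups with bad reduction]{Local-global principles for constant groups with bad reduction over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field, and let $G$ be a reductive group over $K$, with no condition on its reduction. We show that $G$-torsors satisfy the local-global principle over the function fields of all curves, over finite extensions of $K$, whose closed fiber is reduced and forms a monotonic tree, if and only if $G$ becomes retract rational over a tamely ramified extension. This covers all simply connected, adjoint, and absolutely almost simple groups. For every other reductive group the principle fails for an elliptic curve with good reduction. In residue characteristic zero it holds for all linear algebraic groups over $K$ and all curves whose Jacobian has potentially good reduction. The proofs use patching, R-equivalence, and N\'eron models.
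\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$ and residue field $k$, and let $F$ be a \emph{semi-global field} over $K$, that is, the function field of a $K$-curve. For a linear algebraic group $G$ over $F$, the failure of the local-global principle for $G$-torsors is measured by the set $\Sha(F,G)$ of classes in $H^1(F,G)$ that die in the completions of $F$ at all divisorial discrete valuations. The patching method of Harbater, Hartmann and Krashen gives local-global principles when $G$ is a rational variety (\cite{HHK09}, \cite{HHK15}). For other groups, and already for tori, $\Sha(F,G)$ can be non-trivial (\cite{CTPS}).

Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh found that rationality of the group can be traded for a condition on the curve. Their main theorem \cite[Theorem~4.2]{CHHKPS22} concerns fields $F$ with a normal crossings model whose closed fiber is reduced and whose reduction graph is a monotonic tree. (For perfect $k$, the last condition says that the dual graph of the geometric closed fiber is a tree.) It asserts that $\Sha(F,G)=1$ if $G$ is reductive over $R$ and the kernel $\mu(G)$ of $G^{\rm sc}\times{\rm rad}(G)\to G$ is \'etale. For reductive group schemes over a smooth model, Bruneaux and Scavia have since removed the condition on $\mu(G)$ when $k$ is a large field \cite[Corollary~1.4]{BrS}. In both results the group has good reduction. Gille and Parimala allow bad reduction, but their vanishing theorem \cite[Theorem~4.4]{GP2} requires $G$ to be retract rational over $F$, and it restricts the residue characteristic.

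In this paper we drop the hypothesis of good reduction and let $G$ be any group over $K$. One might hope that the theorem remains true for all such groups. It does not, and for perfect $k$ we find the exact condition (see Corollary~\ref{cases} and Theorem~\ref{failure}):

\begin{thm}\label{iff}
Assume that $k$ is perfect, and let $G$ be a connected reductive group over $K$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ becomes retract rational over a finite tamely ramified extension of $K$.
\item[(b)] $\Sha(F,G)=1$ for every semi-global field $F$, over any finite extension of $K$, that has a normal crossings model with reduced closed fiber whose reduction graph is a monotonic tree.
\item[(c)] $\Sha(F,G)=1$ whenever $F$ is the function field of an elliptic curve with good reduction over a finite tamely ramified extension of $K$.
\end{enumerate}
\end{thm}

Condition (a) holds if $G$ splits over a tamely ramified extension, and in particular if $G$ is reductive over $R$. So for perfect $k$ this contains \cite[Theorem~4.2]{CHHKPS22}, with no condition on $\mu(G)$. It also holds for all simply connected, adjoint, or absolutely almost simple groups, even wildly ramified ones (Example~\ref{classes}).

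The implication from (a) to (b) is a case of Theorem~\ref{main}, which also allows disconnected groups and curves that become semistable only after a tame extension. In residue characteristic zero no hypothesis on the group is left:

\begin{thm}\label{char0}
Assume that $k$ has characteristic zero, and let $F$ be the function field of a smooth projective geometrically connected $K$-curve whose Jacobian has potentially good reduction. Then $\Sha(F,G)=1$ for every linear algebraic group $G$ over $K$.
\end{thm}

In particular, the surjectivity hypothesis for disconnected groups in \cite[Theorem~4.9(b)]{CHHKPS22} can be dropped in this case. In the other direction, we prove more than Theorem~\ref{iff} states:

\begin{thm}\label{intro failure}
Assume that $k$ is perfect and that the reductive group $G$ does not satisfy {\rm (a)}. Then over every sufficiently large finite tamely ramified extension of $K$, the local-global principle for $G$-torsors fails for every curve with good non-ordinary reduction. If $k$ is infinite, then so is $\Sha(F,G)$ for these curves.
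\end{thm}

For instance, the principle fails for a constant norm one torus and the curve $y^2+y=x^3$ over $\Q_2(\sqrt[3]{2})$ (Example~\ref{explicit}). We also show that (a) no longer implies (b) if the closed fiber is allowed to be non-reduced or if $k$ is allowed to be imperfect (Examples~\ref{wild curve} and~\ref{imperfect}). We do not determine the right condition on $G$ in those two situations.

The main tool for the positive results is Proposition~\ref{disc}: under condition (a), two points of $G$ that lie on an analytic disc are $\R$-equivalent. We apply it by transplanting each patch of the given curve into a model of the projective line, where the local-global principle is known. No integral model of $G$ is used. The negative results come from a flasque resolution of a maximal torus. If (a) fails, then after a tame extension the induced map of N\'eron models is not smooth, and this produces an obstruction in the cohomology of $\alpha_p$ on the closed fiber.

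\medskip

\textbf{Structure of the manuscript:} Section~\ref{prelim} recalls the patching framework. Section~\ref{factor} proves approximation and factorization results for $\R$-trivial elements, which are applied to analytic discs in Section~\ref{discs}. The local-global principle is proved in Section~\ref{trees} and its converse in Section~\ref{converse}. Section~\ref{examples} contains the examples. An Appendix gives a numerical criterion for permutation lattices, which is used in Section~\ref{converse}.

\section{Patching and local-global principles}\label{prelim}

In this section we fix notation and collect the known results that we need. Throughout, $K$ is a complete discretely valued field with valuation ring $R$, uniformizer $t$, and residue field $k$ of characteristic $p\ge0$. We say explicitly when $k$ is assumed perfect. A \emph{tame} extension is a finite extension that is at most tamely ramified. Linear algebraic groups are smooth, and reductive groups are connected.

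\subsection{The patching framework}
We follow \cite[Section~1]{CHHKPS22}. Let $F$ be a one-variable function field over $K$ in which $K$ is algebraically closed. A \emph{normal model} of $F$ is a normal flat projective $R$-curve $\XX$ with function field $F$, and we write $X$ for its reduced closed fiber. It is a \emph{normal crossings model} if it is regular and $X$ is a union of regular curves with normal crossings. A discrete valuation of $F$ is \emph{divisorial} if it comes from a prime divisor on a regular model. By resolution of singularities, prime divisors on normal models also give divisorial valuations.

For $P\in X$, let $\wh R_P$ be the complete local ring of $\XX$ at $P$, with fraction field $F_P$. Let $\PP$ be a finite set of closed points that meets each component of $X$ and contains the points where $X$ is not unibranched. Let $\UU$ be the set of components of $X\smallsetminus\PP$. For $U\in\UU$, let $\wh R_U$ be the $t$-adic completion of the ring of functions in $F$ that are regular along $U$, with fraction field $F_U$. A \emph{branch} at $P$ is a height one prime $\wp$ of $\wh R_P$ containing $t$. The completed localization at $\wp$ is $\wh R_\wp$, with fraction field $F_\wp$ and residue field $k_\wp$. If $\wp$ lies on $U$, then $F_\wp$ contains $F_P$ and $F_U$. Let $\BB$ be the set of branches at points of $\PP$. We write $F_\UU=\prod F_U$, $\wh R_\UU=\prod\wh R_U$, and similarly for $\PP$ and $\BB$.

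For a linear algebraic group $G$ over $F$, let $\Sha_\PP(F,G)$ be the set of classes in $H^1(F,G)$ that are trivial over $F_\UU$ and $F_\PP$. Let $\Sha_X(F,G)$ be the set of classes that are trivial over $F_P$ for all $P\in X$, including the generic points.

\begin{prop}\label{patching}
With notation as above:
\begin{enumerate}
\item[(a)] $G(F)=G(F_\UU)\cap G(F_\PP)$ in $G(F_\BB)$. Moreover, $G$-torsors over $F_\UU$ and $F_\PP$ that become isomorphic over $F_\BB$ are induced by a $G$-torsor over $F$.
\item[(b)] $\Sha_\PP(F,G)\simeq G(F_\UU)\backslash G(F_\BB)/G(F_\PP)$.
\item[(c)] $\Sha_X(F,G)=\bigcup_\PP\Sha_\PP(F,G)$. If $\XX$ is regular, this set is contained in $\Sha(F,G)$.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{HHK15}: Theorem~2.3 and Corollary~3.4 for (a), Corollary~3.6 for (b), and Corollary~5.9 and Proposition~8.2 for (c).
\end{proof}

Each closed point $c$ of the generic fiber specializes to a closed point $P\in X$. If $\mathfrak q\subset\OO_{\XX,P}$ is the prime of $c$, the rings $\OO_{\XX,P}/\mathfrak q^n$ are finite over $R$ and so are unchanged by completion. Hence the completion $F_c$ is also the completion of $F_P$ at a maximal ideal of $\wh R_P[1/t]$. Every maximal ideal of $\wh R_P[1/t]$ arises in this way, since its residue field is finite over $K$.

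\begin{lem}\label{line}
Let $G$ be a linear algebraic group over $K$ with $G^0$ reductive, and let $F=K(x)$. A $G$-torsor over $F$ that is trivial over $F_c$ for all closed points $c\in\P^1_K$ is trivial. Hence $G(F_\BB)=G(F_\UU)G(F_\PP)$ for every normal model of $F$ and every $\PP$.
\end{lem}

\begin{proof}
Spread the torsor out over an open subset of $\A^1_K$, and glue in the trivial torsor at each missing point. This gives a torsor over $\P^1_K$ with a $K$-point above $\infty$. Its quotient by $G^0$ is a finite \'etale cover of $\P^1_K$, and so has a section through the image of that point. The preimage of this section is a $G^0$-torsor that is trivial at $\infty$. Such a torsor is Zariski locally trivial by \cite[Corollaire~3.10(a)]{Gil02}; see also \cite[Section~5.2]{BCS}. The second assertion follows from Proposition~\ref{patching}(b), since each $F_c$ contains some $F_U$ or $F_P$.
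\end{proof}

\subsection{R-equivalence and retract rationality}\label{Req}
Let $G$ be a linear algebraic group over an infinite field $E$. The $\R$-trivial elements of $G(E)$ form a normal subgroup $\R G(E)\subseteq G^0(E)$. They are the elements $\gamma(1)$, where $\gamma\in G(E(s))$ is regular at $0,1$ and $\gamma(0)=1$ \cite[Lemme~II.1.1]{Gil97}. If $B$ is open in an affine space and $\phi:B\to G$ is a morphism, then $\phi(B(E))$ lies in one $\R$-equivalence class. A variety is \emph{retract rational} if some dense open subset is a retract of such a $B$. Using translations, it follows that a connected retract rational group satisfies $G(E')=\R G(E')$ for all extensions $E'/E$.

Let $T$ be a torus split by a Galois extension with group $\Gamma$. It has a \emph{flasque resolution} $1\to S\to Q\to T\to1$ split by the same extension. Here $Q$ is quasi-trivial, and the cocharacter lattice $S_*$ satisfies $H^1(\Gamma',S_*)=0$ for all subgroups $\Gamma'\subseteq\Gamma$. The torus $T$ is retract rational if and only if $S_*$ is a direct summand of a permutation lattice \cite[Proposition~7.4]{CTS87}. By a theorem of Endo and Miyata, this holds if the Sylow subgroups of $\Gamma$ are cyclic, and for the norm one torus of the extension it holds only then \cite[Proposition~2]{CTS77}.

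\begin{defn}
A linear algebraic group $G$ over $K$ is \emph{tamely retract rational} if $G^0$ is reductive and becomes retract rational over a tame extension of $K$.
\end{defn}

This property is preserved by extensions of complete discretely valued fields.

\begin{ex}\label{classes}
Let $k$ be perfect and $G$ reductive. By Steinberg's theorem (see \cite[8.6]{BoS}), $G$ has a Borel subgroup over a finite unramified extension. Over that extension $G$ is birational to $T\times\A^m$, where $T$ is a maximal torus of the Borel subgroup. If $G$ is simply connected or adjoint, then $T$ is quasi-trivial. If wild inertia acts on $T_*$ through a cyclic group, then $T$ becomes retract rational over a tame extension. The latter case includes all groups that split over a tame extension. It also includes all absolutely almost simple groups, since there the Galois group acts through a subgroup of $S_3$. So all these groups are tamely retract rational.
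\end{ex}

\section{Approximation and factorization}\label{factor}

In this section we show that $\R$-trivial elements of $G(F_\BB)$ can be approximated by elements of $G(F_\PP)$, and hence can be factored (Proposition~\ref{factorization}). For absolutely almost simple simply connected groups, weak approximation for $\R$-trivial elements is due to Sawant \cite[Theorem~5.1]{Saw}. Like him, we glue a bundle on a relative projective line and then trivialize it, a device that comes from work on the Grothendieck--Serre conjecture (e.g., \cite[Section~8]{Ces}).

\begin{lem}\label{transfer}
Let $G$ be a reductive group over an infinite field $M$, and let $M_1/M$ be a finite separable extension. Let $\gamma\in G(M_1(s))$ be regular at $0$ and $1$, with $\gamma(0)=1$. Then there are an open neighborhood $B$ of $0$ in some $\A^d_M$, an $M$-morphism $\Phi:B\to G$, and a point $e\in B(M_1)$, such that $\Phi(se)=\gamma(s)$ in $G(M_1(s))$.
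\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$. Choose $q\in M_1[s]$ with $q(0)=1$ and $q(1)\ne0$ such that $\gamma\in G(M_1[s,1/q])$. Let $c$ be a primitive element of $M_1/M$. Let $\tau_1,\dots,\tau_d$ be the embeddings of $M_1$ in a Galois closure $M_2$, with $\tau_1$ the inclusion, and write $\gamma_j,q_j,c_j$ for the images under $\tau_j$. After adding a suitable element of $M$ to $c$, we may assume that $c\ne0$ and that $q(c_1/(c_1-c_j))\ne0$ for $j>1$.

Let $W\simeq\A^d_M$ be the Weil restriction of $\A^1_{M_1}$. Over $M_2$ it has coordinates $s_1,\dots,s_d$, which the Galois group permutes as it does the $\tau_j$. Put $e=(1,0,\dots,0)\in W(M_1)$. We construct $B$ and $\Phi$ over $M_2$. The construction is Galois invariant, so they descend to $M$.

Let $z$ be the coordinate on $\P^1$, fix $m>\deg q$, and put $u_j=s_jc_j/(c_j-z)$. The polynomial $(c_j-z)^mq_j(u_j)$ has leading coefficient $\pm1$ in $z$. It therefore defines a closed subset $Z_j\subset W\times\P^1$ that is disjoint from $z=\infty$. Off $Z_j$, the formula $h_j=\gamma_j(u_j)$ defines a morphism to $G$, equal to $1$ where $z=\infty$ or $s_j=0$. Let $B_1\subseteq W$ be the open set over which $Z_1,\dots,Z_d$ and $\{z=0\}$ are pairwise disjoint. By the choice of $c$, it contains $0$ and $e$.

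Let $\mathcal L$ be the vector bundle on $B_1\times\P^1$, consisting of rational column vectors, that has the standard basis away from $\bigcup Z_j$ and has the columns of $h_j$ as a basis near $Z_j$. Let $B\subseteq B_1$ be the set of points over which $\mathcal L$ restricts to a trivial bundle on $\P^1$. This set is open, since triviality means that $H^0$ and $H^1$ of $\mathcal L(-1)$ vanish on the fiber. It contains each point of $B_1$ with $s_2=\dots=s_d=0$, because on such a fiber the columns of $h_1$ form a global basis.

By cohomology and base change, $\mathcal L$ has a unique basis over $B\times\P^1$ that is standard along $z=\infty$. Its matrix $h$ is a morphism from the complement of $\bigcup Z_j$ to $\GL_n$, and $h_j^{-1}h$ extends across $Z_j$. So the image of $h$ in $G\backslash\GL_n$ extends to all of $B\times\P^1$. This quotient is affine \cite{Ric}, so that image is determined by its values along $z=\infty$. Thus $h$ takes values in $G$. Let $\Phi$ be the restriction of $h$ to $z=0$. Over the points $se$ of $B$ we have $h=h_1$, and hence $\Phi(se)=\gamma(s)$.
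\end{proof}

\begin{cor}\label{approx}
Let $G$ be a linear algebraic group over an infinite field $M$, with $G^0$ reductive.
\begin{enumerate}
\item[(a)] There are an open neighborhood $B$ of $0$ in $\A^n_M$ and a morphism $\phi:B\to G$ that is \'etale at $0$, with $\phi(0)=1$.
\item[(b)] If $v_1,\dots,v_r$ are inequivalent discrete valuations of $M$ with excellent valuation rings, then the closure of $G(M)$ in $\prod G(M_{v_i})$ contains $\prod\R G(M_{v_i})$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $G$ is connected. Over a finite separable splitting field, the big cell provides curves $\gamma$ whose tangent vectors at $0$ span the Lie algebra. The product of the corresponding morphisms $\Phi$ has surjective differential at $0$. Restricting it to a suitable linear subspace gives (a).

For (b), it suffices to approximate $(\gamma(1),1,\dots,1)$, where $\gamma\in G(M_{v_1}(s))$ is regular at $0,1$ and $\gamma(0)=1$. Write the coordinates of $\gamma$ over a common denominator that vanishes at neither $0$ nor $1$. The coefficients then form an $M_{v_1}$-point of an $M$-scheme of finite type that parametrizes such curves. By Greenberg's theorem \cite{Gre}, this point can be approximated by points over the henselization of $M$ at $v_1$. So we may assume that $\gamma$ is defined over a finite separable extension $M_1\subset M_{v_1}$ of $M$. Our element is then $(\Phi(e),\Phi(0),\dots,\Phi(0))$, with $\Phi$ as in Lemma~\ref{transfer}, and we conclude by weak approximation in $\A^d_M$.
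\end{proof}

The successive approximation in the next proof follows \cite[Theorem~2.5]{HHK09} and \cite[Section~3]{GP1}.

\begin{prop}\label{factorization}
Let $\XX$ be a normal model of a semi-global field over $K$, and let $G$ be a linear algebraic group over $K$ with $G^0$ reductive. Take $\phi:B\to G$ over $K$ as in Corollary~\ref{approx}(a). Then the closure $\ov{G(F_\PP)}$ of $G(F_\PP)$ in $G(F_\BB)$ contains $\prod_\wp\R G(F_\wp)$. Every element of this closure has the form $\phi(v)b$, with $v\in B(\wh R_\UU[1/t])$ and $b\in G(F_\PP)$.
\end{prop}

\begin{proof}
The first assertion is Corollary~\ref{approx}(b) for the fields $F_P$. For the second, it suffices to show that the products $\phi(v)b$ fill a neighborhood of $1$ in $G(F_\BB)$.

The ring $\wh R_\BB/t$ is the total ring of fractions of $\wh R_\PP/t$. The cokernel of $\wh R_\UU/t\oplus\wh R_\PP/t\to\wh R_\BB/t$ is $H^1(\XX_k,\OO)$, which is finite dimensional. Hence there is an $f\in\wh R_\PP$, invertible in $\wh R_\BB$, such that
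\begin{equation}\label{additive}
\wh R_\BB=\wh R_\UU+f^{-1}\wh R_\PP+t\wh R_\BB.
\end{equation}
Since $\phi$ is \'etale at $0$, near $0$ we have $\phi(v)\phi(w)=\phi(\mu(v,w))$, where $\mu(v,w)=v+w+\cdots$ is a tuple of convergent power series over $K$. For large $m$, the series $\mu_m(v,w)=t^{-m}\mu(t^mv,t^mw)$ have coefficients in $R$ that tend to $0$, and $\mu_m\equiv v+w$ modulo $t$. For large $m$ we also have $t^mA^n\subseteq B(A[1/t])$ for every $t$-adically complete $R$-algebra $A$.

Let $y\in\wh R_\BB^n$. Suppose that $v\in\wh R_\UU^n$ and $w\in f^{-1}\wh R_\PP^n$ satisfy $\mu_m(v,w)\equiv y$ modulo $t^i$. By \eqref{additive} we can change $v$ and $w$ by multiples of $t^i$ so that the congruence holds modulo $t^{i+1}$. In the limit, $\mu_m(v,w)=y$. Thus $\phi(t^my)=\phi(t^mv)\phi(t^mw)$ with $\phi(t^mw)\in G(F_\PP)$. The elements $\phi(t^my)$ form a neighborhood of $1$, as required.
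\end{proof}

\section{Analytic discs and R-equivalence}\label{discs}

In this section we show that a meromorphic map from a closed disc to a tamely retract rational group is constant up to $\R$-equivalence. The idea is to pull the map back to a projective line from which one residue disc has been removed. We choose that disc so that the group is retract rational over it.

For $r>0$, let $K\langle x/r\rangle$ be the ring of series $\sum a_ix^i$ over $K$ with $|a_i|r^i\to0$, equipped with the Gauss norm $\max|a_i|r^i$. We omit $r$ if $r=1$.

\begin{prop}\label{disc}
Assume that $k$ is infinite, and let $G$ be a tamely retract rational reductive group over $K$. Let $d\in K\langle s\rangle$ satisfy $d(0)d(1)\ne0$, and let $h\in G(K\langle s\rangle[1/d])$. Then $h(0)$ and $h(1)$ are $\R$-equivalent in $G(K)$.
\end{prop}

\begin{proof}
Let $K_1/K$ be a tame Galois extension over which $G$ is retract rational, with group $\Delta$, valuation ring $R_1$, and maximal ideal $\mm_1$. By tameness, $\Delta$ acts faithfully on the $k$-vector space $\mm_1/\mm_1^2$. Since $k$ is infinite, some non-zero vector has trivial stabilizer. So there is a uniformizer $a$ of $K_1$ such that the units $\sigma(a)/a$, for $\sigma\in\Delta$, are distinct modulo $\mm_1$.

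Let $\Delta$ act on $K_1(z)$, fixing $z$. It preserves the model $\YY_1=\P^1_{R_1}$ with coordinate $z/a$, and $\YY=\YY_1/\Delta$ is a normal model of $F=K(z)$. The specialization $P_1$ of the point $z=a$ has trivial stabilizer. Its image $P\in\YY$ therefore satisfies $\wh R_P=\wh R_{P_1}$, and in particular $K_1\subset F_P$. Take $\PP=\{P\}$, with complement $U$ and unique branch $\wp$. Then $G(F_\wp)=\R G(F_\wp)$.

The function $f=\prod_{\sigma\in\Delta}(1-z/\sigma(a))^{-1}$ lies in $K(z)$ and is regular along $U$. Hence $s\mapsto f$ defines a homomorphism $K\langle s\rangle\to\wh R_U[1/t]$. The $K$-points $z=0$ and $z=\infty$ specialize into $U$. They define evaluation maps $\wh R_U[1/t]\to K$, which send $f$ to $1$ and to $0$ respectively. Both extend to $A=\wh R_U[1/t,1/d(f)]$, and they send $h(f)\in G(A)$ to $h(1)$ and to $h(0)$.

By Proposition~\ref{factorization} we have $h(f)=\phi(v)b$, with $v\in B(\wh R_U[1/t])$ and $b\in G(F_P)$. Then $b\in G(A)\cap G(F_P)\subseteq G(K(z))$, by Proposition~\ref{patching}(a). The local rings of $A$ at $0$ and $\infty$ dominate those of $\P^1_K$, so $b$ is regular at both points. Thus $b(0)$ and $b(\infty)$ are $\R$-equivalent. The values of $\phi(v)$ at these points lie in $\phi(B(K))\subseteq\R G(K)$, and the assertion follows.
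\end{proof}

\begin{cor}\label{constants}
Let $G$ be a tamely retract rational group over $K$, with $k$ arbitrary. Let $r$ be a rational power of $|t|$, let $A=K\langle x/r\rangle$, and let $E$ be the completion of $\Frac(A)$ for the Gauss norm. Then $G(\Frac(A))\subseteq G(K)\,\R G(E)$.
\end{cor}

\begin{proof}
Let $g\in G(A[1/d])$ with $d\ne0$. Since $d$ has only finitely many zeros, there is a $c\in K$ with $|c|\le r$ and $d(c)\ne0$. Replacing $g$ by $g(c)^{-1}g$, we may assume that $g(c)=1$, so that $g$ lies in $G^0$. The field $E$ is discretely valued, with infinite residue field. The substitution $x\mapsto c+(x-c)s$ defines a homomorphism $A\to E\langle s\rangle$. It carries $g$ to an element $h$ with $h(0)=1$ and $h(1)=g$. Now apply Proposition~\ref{disc} over $E$.
\end{proof}

\section{Local-global principles for trees}\label{trees}

In this section we prove the local-global principle (Theorem~\ref{main}). We first compare the patches on a model with patches on the projective line, and then use the tree to combine the local information. We work with the following models.

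\begin{hyp}\label{tame model}
The field $k$ is perfect. There are a tame Galois extension $K'/K$ with group $\Delta$, and a $\Delta$-stable normal crossings model $\XX'$ of $FK'$ over the valuation ring $R'$ of $K'$, with reduced closed fiber. No element of $\Delta$ interchanges the two branches at a singular point of this fiber. We let $\XX$ be the normal model $\XX'/\Delta$ of $F$.
\end{hyp}

We are free to replace $K'$ by an unramified extension that is Galois over $K$, and $\XX'$ by its base change. This does not change $\XX$. Given a closed point $P\in X$, we may thus assume that a point $P'\in\XX'$ above it is rational over the residue field $k'$ of $K'$. Let $H\subseteq\Delta$ be the stabilizer of $P'$, and put $K_P=(K')^H$. Then $\wh R_P=(\wh R_{P'})^H$, and so $K_P\subset F_P$. There is one branch at $P$ if $P'$ is a smooth point of the closed fiber. Otherwise there are two, and we call $P$ a \emph{node}.

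\begin{lem}\label{transplant}
In this situation there are a normal model $\YY$ of $K_P(x)$, a closed point $O\in\YY$, and an isomorphism $\wh R_O\simeq\wh R_P$ over the valuation ring of $K_P$, with the following property. The complement of $O$ in the reduced closed fiber is a disjoint union of unibranched irreducible affine curves $V$, one for each branch at $O$. Each $\wh R_V[1/t]$ has the form $K_P\langle x^{\pm1}/r\rangle$, with $r$ a rational power of $|t|$.
\end{lem}

\begin{proof}
Let $t'$ be a uniformizer of $K'$. The ring $\wh R_{P'}$, with maximal ideal $\mm$, is either $R'[[y]]$ or $R'[[y,w]]/(yw-t')$. In the first case put $I=\mm$ and $J=\mm^2+(t')$. In the second put $I=(y)$ and $J=y\mm$. These ideals are $H$-stable by hypothesis, and $I/J$ is a line over $k'$.

The inertia subgroup of $H$ is cyclic and acts on $t'R'/t'^2R'$ by a faithful character. So it acts trivially on $t'^jI/t'^jJ$ for some $j\ge0$. By Hilbert's Theorem~90, this line then has a non-zero $H$-invariant vector. By tameness there is a $\lambda\in R'$ with $\sum_{\sigma\in H}\sigma(\lambda)=1$. Applying $g\mapsto\sum_\sigma\sigma(\lambda g)$ to a lift of our vector gives an invariant lift $x\in t'^jI$. We may therefore take $y=x/t'^j$, adjusting $w$ by a unit in the second case.

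Let $\YY'$ be $\P^1_{R'}$ with coordinate $y$ in the first case, and its blow-up at the point $t'=y=0$ in the second. Let $O'$ be the point $t'=y=0$ in the first case, and the singular point of the closed fiber in the second. The action of $H$ on $K'(x)$ that fixes $x$ preserves $\YY'$ and $O'$, and $\wh R_{O'}\simeq\wh R_{P'}$ equivariantly. The complement of $O'$ in the closed fiber is an affine line with coordinate $t'^j/x$, together with an affine line with coordinate $x/t'^{j+1}$ in the second case. Take $\YY=\YY'/H$, and let $O$ be the image of $O'$. The rings $\wh R_V[1/t]$ are the $H$-invariants of $K'\langle t'^j/x\rangle$ and $K'\langle x/t'^{j+1}\rangle$, which have the asserted form.
\end{proof}

\begin{prop}\label{local}
Under Hypothesis~\ref{tame model}, let $G$ be a linear algebraic group over $K$ with $G^0$ reductive.
\begin{enumerate}
\item[(a)] $\Sha(F,G)\subseteq\Sha_X(F,G)$.
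\item[(b)] If $G$ is tamely retract rational and $P\in X$ is a closed point, then
\[\prod_\wp G(F_\wp)=\Bigl(\prod_\wp G(K_P)\Bigr)\,\ov{G(F_P)},\]
where $\wp$ runs over the branches at $P$. In particular, if there is just one branch, then $G(F_P)$ is dense in $G(F_\wp)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a closed point $P$, take $\YY$ as in Lemma~\ref{transplant}. We patch on $\YY$ with respect to the set $\{O\}$, identifying $F_O$ with $F_P$.

For (a), let $\xi\in\Sha(F,G)$. It is trivial over the completions at the generic points of $X$, and hence over each $F_\wp$. By Proposition~\ref{patching}(a), the torsor $\xi_{F_P}$ and the trivial torsors over the fields $F_V$ are induced by a torsor $\zeta$ over $K_P(x)$. Let $c$ be a closed point of $\P^1_{K_P}$. If $c$ does not specialize to $O$, then the completion at $c$ contains some $F_V$. If it does, then that completion is the completion of $F_P$ at a maximal ideal of $\wh R_P[1/t]$, and so is a completion of $F$ at a divisorial valuation. In both cases $\zeta$ is trivial there. By Lemma~\ref{line}, $\zeta$ is trivial, and hence so is $\xi_{F_P}$.

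For (b), Lemma~\ref{line} gives $\prod G(F_\wp)=\bigl(\prod G(F_V)\bigr)G(F_P)$. If $\wp$ lies on $V$, then $F_\wp$ contains the completion of $F_V$ for the Gauss norm. So $G(F_V)\subseteq G(K_P)\R G(F_\wp)$ by Corollary~\ref{constants}. Finally, $\prod\R G(F_\wp)\subseteq\ov{G(F_P)}$ by Proposition~\ref{factorization}.
\end{proof}

For $K'=K$, part (a) gives $\Sha_X(F,G)=\Sha(F,G)$. For these models and groups, this answers the question in \cite[Remark~4.12]{CHHKPS22}.

\begin{thm}\label{main}
Under Hypothesis~\ref{tame model}, assume that the dual graph of the geometric closed fiber of $\XX'$ is a tree. Then $\Sha(F,G)=1$ for every tamely retract rational linear algebraic group $G$ over $K$.
\end{thm}

\begin{proof}
We may assume that the components of the closed fiber of $\XX'$ are geometrically irreducible and that its singular points are rational. The group $\Delta$ acts on the dual tree without inversions, so it fixes a vertex, which we take as the root. Sending an edge to its endpoint farther from the root gives a $\Delta$-equivariant bijection from the edges to the vertices other than the root.

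Passing to orbits, we see that each node $P$ of $X$ has an inner and an outer branch, and that each component other than the root carries the outer branch of exactly one node. Moreover, an edge and its outer endpoint have the same stabilizer $H$. So if the outer branch $\wp$ at $P$ lies on $U$, then $F_P$, $F_U$ and $F_\wp$ are the $H$-invariants of the corresponding fields for $\XX'$. Hence
\begin{equation}\label{outer}
K_P\subset F_U\cap F_P\quad\text{inside }F_\wp.
\end{equation}

By Propositions~\ref{local}(a) and~\ref{patching}, it suffices to show that $G(F_\BB)=G(F_\UU)G(F_\PP)$ for every $\PP$. Let $g=(g_\wp)\in G(F_\BB)$. By Proposition~\ref{factorization}, it is enough to find $a=(a_U)\in G(F_\UU)$ with $a^{-1}g\in\ov{G(F_\PP)}$. By Proposition~\ref{local}(b), this is a condition only at the nodes.

Put $a_U=1$ on the root, and proceed by induction on the distance from the root. Let $P$ be a node with inner branch $\wp_1$ on $U_1$ and outer branch $\wp_2$ on $U_2$, and suppose that $a_{U_1}$ has been chosen. By Proposition~\ref{local}(b), there are $c_1,c_2\in G(K_P)$ with
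\[(a_{U_1}^{-1}g_{\wp_1},\,g_{\wp_2})\in(c_1,c_2)\,\ov{G(F_P)}=(1,c_2c_1^{-1})\,\ov{G(F_P)}.\]
By \eqref{outer} we may take $a_{U_2}=c_2c_1^{-1}$. The condition at $P$ is then satisfied, which completes the induction.
\end{proof}

\begin{cor}\label{cases}
Assume that $k$ is perfect. Let $F$ be the function field of a regular projective $K$-curve $C$, and let $G$ be a linear algebraic group over $K$. Then $\Sha(F,G)=1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is tamely retract rational, and $F$ has a normal crossings model with reduced closed fiber whose reduction graph is a monotonic tree.
\item[(b)] $G$ is tamely retract rational, $p\ne2$, and $C$ is smooth and has, over a tame extension, a semistable model whose geometric dual graph is a tree.
\item[(c)] $p=0$, and the Jacobian of $C$ has potentially good reduction.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a) the geometric dual graph is a tree by \cite[Proposition~7.6]{CHHKPS20}, and Theorem~\ref{main} applies with $K'=K$.

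In case (b), we first find a Galois stable regular semistable model over a tame Galois extension $K_0$. In positive genus the minimal regular model will do \cite[Theorem~10.3.34]{Liu}. In genus zero we may assume that $C_{K_0}\simeq\P^1$, and we use the model given by a Galois stable vertex or edge of the tree of smooth models. The geometric dual graph is still a tree, since its homotopy type does not depend on the semistable model. Now take a tame Galois extension $K'/K$ that has even ramification index over $K_0$, and over whose residue field all components and singular points are defined. Let $\XX'$ be the minimal resolution of the base change. Each edge of the graph has been divided into an even number of edges, so no edge is inverted, and Theorem~\ref{main} applies.

In case (c), let $G_{\rm u}$ be the unipotent radical of $G$. Since $H^1(F,G_{\rm u})=1$, the map $H^1(F,G)\to H^1(F,G/G_{\rm u})$ has trivial kernel. So we may assume that $G^0$ is reductive. All finite extensions of $K$ are tame, and $C$ becomes semistable over one of them. The Jacobian of a semistable curve has potentially good reduction exactly when the geometric dual graph is a tree \cite[9.2, Example~8 and 9.5, Theorem~4]{BLR}. Thus (b) applies.
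\end{proof}

This proves Theorem~\ref{char0}. Its hypothesis on the curve is optimal among those that are stable under finite extensions. Indeed, if the hypothesis fails, then the reduction graph acquires a cycle over a finite extension $K'$, and $\Sha(FK',\Z/2\Z)\ne1$ by \cite[Corollary~6.5]{HHK15}.

\section{Groups that are not tamely retract rational}\label{converse}

In this section we prove the converse part of Theorem~\ref{iff}. We begin with tori, for which we bound $\Sha$ from below in terms of the closed fiber. We assume throughout that $k$ is perfect.

Let $1\to S\to Q\to T\to1$ be a flasque resolution over $K$, split by a Galois extension $L/K$ with group $\Gamma$. Write $Q=\prod\R_{L_i/K}\Gm$ with $L_i\subseteq L$. Let $\QQ$ and $\TT$ be the identity components of the locally finite type N\'eron models of $Q$ and $T$ \cite[Section~10.1]{BLR}. They are smooth affine $R$-groups, and $\QQ=\prod\R_{\OO_{L_i}/R}\Gm$. Each closed fiber is functorially the product of a torus and a split unipotent group. We denote the unipotent factors by $Q^{\rm u}$ and $T^{\rm u}$.

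\begin{hyp}\label{deep}
The characteristic $p$ is positive, $L/K$ is totally ramified of degree a power $q$ of $p$, the group $\Gamma$ acts trivially on $\OO_L/t\OO_L$, and $T$ is not retract rational.
\end{hyp}

\begin{lem}\label{not smooth}
Under Hypothesis~\ref{deep}, the map $Q^{\rm u}\to T^{\rm u}$ is surjective and its kernel is not smooth.
\end{lem}

\begin{proof}
We first note that $M=S_*\otimes\Z_p$ is not a permutation lattice. Choose a surjection onto $S_*$ from a permutation lattice that is also surjective on the invariants of every subgroup. If $M$ were a permutation lattice, this surjection would split over $\Z_p$. It would then split over $\Z$, because its extension class is killed by $q$. So $T$ would be retract rational.

N\'eron models commute with passage to the completed maximal unramified extension. So we may assume that $k$ is algebraically closed, and then $H^1(K,-)$ vanishes on tori. We will use twice that the $k$-points of a commutative linear algebraic group of positive dimension do not form a finitely generated group.

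The map $Q(K)\to T(K)$ is onto and $Q(K)/\QQ(R)$ is finitely generated. Hence $\QQ(R)\to\TT(R)$ has finitely generated cokernel, and so does $\QQ(k)\to\TT(k)$. Thus $\QQ_k\to\TT_k$ is surjective, and its kernel $N$ has dimension $\rk M$.

A cocharacter of $\TT_k$ lifts to $\TT$ \cite[Exp.~XI, Corollaire~4.2]{SGA3}, and so comes from $T_*^\Gamma$. Since $H^1(\Gamma,S_*)=0$, it lifts to $Q_*^\Gamma$, and hence to a cocharacter of $\QQ$. The map between the toric factors of $\QQ_k$ and $\TT_k$ is therefore surjective on cocharacters, and its kernel is a torus. It remains to show that $N$ is not smooth.

Suppose that $N$ is smooth. Then $\QQ\to\TT$ is smooth, so every point of $N(k)$ lifts to $\QQ(R)\cap S(K)$. Let $\mathbb U$ be the algebraic group of units of the $k$-algebra $\OO_L/t\OO_L\simeq k[\varpi]/(\varpi^q)$. The inclusion $\QQ(R)\subseteq Q_*\otimes\OO_L^\times$ reduces to a homomorphism $\QQ_k\to Q_*\otimes\mathbb U$. This is injective, because each $\OO_{L_i}/t\to\OO_L/t$ is injective.

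The norm map $S(L)\to S(K)$ is onto, since the kernel of $\R_{L/K}S_L\to S$ is a torus. So the norms from $S_*\otimes\OO_L^\times$ form a subgroup of $\QQ(R)\cap S(K)$ with finitely generated quotient. Put $\nu=\sum_{\sigma\in\Gamma}\sigma$. As $\Gamma$ acts trivially on $\mathbb U$, these norms reduce to points of the image $\Theta$ of
\[\nu\otimes1:S_*\otimes\mathbb U\to Q_*\otimes\mathbb U.\]
It follows that $\dim N\le\dim\Theta$.

Choose a basis $(f_i)$ of $S_*^\Gamma$ such that $\nu S_*$ has a basis $((q/p^{j_i})f_i)$. In the notation of the Appendix, $w_\Gamma(M)=\sum p^{j_i}$. The $(q/p^j)$-th powers in $\mathbb U$ are the units of $k[\varpi^{q/p^j}]/(\varpi^q)$, and these form a group of dimension $p^j$. Hence
\[\rk M=\dim N\le\dim\Theta\le\sum p^{j_i}=w_\Gamma(M).\]
By Theorem~\ref{permutation}, $M$ is a permutation lattice. This is a contradiction.
\end{proof}

Recall that a smooth projective curve $X$ is \emph{ordinary} if Frobenius acts bijectively on $H^1(X,\OO_X)$.

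\begin{prop}\label{torus}
Under Hypothesis~\ref{deep}, let $F$ be a semi-global field over $K$ with a smooth model $\XX$. Then some subgroup of $\Sha(F,T)$ surjects onto the cokernel of Frobenius on $H^1(X,\OO_X)$.
\end{prop}

\begin{proof}
By Lemma~\ref{not smooth}, the quotient of $\ker(Q^{\rm u}\to T^{\rm u})$ by its reduced subgroup is a non-trivial infinitesimal unipotent group. It therefore has a quotient isomorphic to $\alpha_p$. This gives an exact sequence
\[1\to\alpha_p\to T'\to T^{\rm u}\to1,\]
in which $T'$ is a quotient of $Q^{\rm u}$ and so is split unipotent. Using flat cohomology, consider the composition
\[\delta:H^1(\XX,\TT)\to H^1(X,T^{\rm u})\to H^2(X,\alpha_p).\]
It kills the image of $H^1(\XX,\QQ)$. It also kills the classes pulled back from $R$, since $H^1(k,T^{\rm u})=0$. Since $H^2(X,\OO_X)=0$, its target is the cokernel of Frobenius on $H^1(X,\OO_X)$. For the same reason $H^2(X,T')=0$, so the second arrow is surjective.

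Take $\PP=\{P\}$ for some closed point $P$, with complement $U$ and branch $\wp$. A $T^{\rm u}$-torsor over $X$ is trivial over the affine schemes $U$ and $\Spec\wh\OO_{X,P}$. So it is obtained by gluing with an element of $T^{\rm u}(k_\wp)\subseteq\TT(k_\wp)$. Lift this element to $\TT(\wh R_\wp)$. By patching over the model \cite[Corollaries~1.4--1.6]{CHHKPS22}, we get a class in $H^1(\XX,\TT)$ that induces the given torsor and whose generic fiber lies in $\Sha_\PP(F,T)\subseteq\Sha(F,T)$. Thus $\delta$ is already surjective on the subgroup of classes with generic fiber in $\Sha(F,T)$.

It remains to show that $\delta(\xi)=0$ if $\xi$ is trivial over $F$. Let $j:C\to\XX$ be the inclusion of the generic fiber. Since $S$ is flasque, $H^2(C,S)\to H^2(F,S)$ is injective \cite[Theorem~2.2]{CTS87}. Hence $\xi_C$ comes from $H^1(C,Q)=\prod\Pic(C_{L_i})$. The schemes $\XX_{\OO_{L_i}}$ are regular, so $H^1(\XX,\QQ)=\prod\Pic(\XX_{\OO_{L_i}})$ surjects onto that group. We may therefore assume that $\xi_C=0$.

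On the \'etale site of the smooth $R$-scheme $\XX$, the full N\'eron model of $T$ represents $j_*T$, and $H^1(\XX,j_*T)$ injects into $H^1(C,T)$. So $\xi$ is the coboundary of a section over $X$ of the component group of the N\'eron model. That section is constant, since $X$ is geometrically connected. Thus $\xi$ is pulled back from $R$, and $\delta(\xi)=0$.
\end{proof}

\begin{thm}\label{failure}
Assume that $k$ is perfect, and let $G$ be a reductive group over $K$ that is not tamely retract rational. Then $p>0$, and there is a tame extension $K_0/K$ with the following property. If $K'/K_0$ is a tame extension with residue field $k'$, and $F$ is the function field of a $K'$-curve with good non-ordinary reduction, then $\Sha(F,G)$ has cardinality at least that of $k'$.
\end{thm}

\begin{proof}
As in Example~\ref{classes}, after an unramified extension $G$ has a Borel subgroup, and a maximal torus $T$ of that subgroup is not tamely retract rational. In particular $p>0$. For all fields $F\supseteq K$ the map $H^1(F,T)\to H^1(F,G)$ is injective \cite[Exp.~XXVI, Corollaire~5.10]{SGA3}. So it suffices to treat $T$.

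Let $L$ be the splitting field of $T$. Replacing $K$ by the maximal tame subextension of $L$, we may assume that $L/K$ is totally ramified, with Galois group a $p$-group $\Gamma$ of order $q>1$. Put $K_0=K(t^{1/(q-1)})$. Let $K'/K_0$ be tame, and let $e\ge q-1$ be the ramification index of $K'/K$. Then $L'=LK'$ is totally ramified over $K'$ with group $\Gamma$, and $T_{K'}$ is not retract rational.

We check the remaining condition of Hypothesis~\ref{deep} over $K'$, which we may do after an unramified base change. Thus we may assume that $L'$ has a uniformizer $\varpi$ such that $\varpi^e$ is a uniformizer of $L$. For $\sigma\in\Gamma$, put $u=\sigma(\varpi)/\varpi$. Since $\Gamma$ is a $p$-group, $u\equiv1$ modulo $\varpi$ and $u^e\equiv1$ modulo $\varpi^e$. As $p\nmid e$, it follows that $u\equiv1$ modulo $\varpi^e$. So $\sigma(\varpi)\equiv\varpi$ modulo $\varpi^q$, as required.

Now Proposition~\ref{torus} applies over $K'$. For a non-ordinary curve, the cokernel of Frobenius is a non-zero $k'$-vector space, and the assertion follows.
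\end{proof}

This proves Theorem~\ref{intro failure}.

\begin{proof}[Proof of Theorem~\ref{iff}]
Condition (a) persists over finite extensions of $K$, so it implies (b) by Corollary~\ref{cases}(a). Condition (c) is a special case of (b). If (a) fails, choose $K'$ as in Theorem~\ref{failure} so that some supersingular elliptic curve is defined over $k'$. A lift of its Weierstrass equation then contradicts (c).
\end{proof}

\section{Examples with $\Sha(F,G)\ne1$}\label{examples}

In this section we first make Theorem~\ref{failure} explicit. We then show that the hypotheses on the curve and on the residue field in Theorem~\ref{main} cannot be omitted.

\begin{ex}\label{explicit}
Let $k$ be perfect, and let $T$ be the norm one torus of a totally ramified extension of $K$ with group $(\Z/p\Z)^2$. By Section~\ref{Req}, $T$ is not tamely retract rational. In Theorem~\ref{failure} we may take $K_0=K(t^{1/(p^2-1)})$.

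For the extension $\Q_2(\sqrt{-1},\sqrt2)/\Q_2$, this gives $\Sha(F,T)\ne1$, where $F$ is the function field of $y^2+y=x^3$ over $\Q_2(\sqrt[3]2)$. For $K=\ov\F_p((t))$ it gives a constant torus with infinite $\Sha$ over the function field of a constant elliptic curve.
\end{ex}

For the other two examples, let $p=2$, with $k$ not necessarily perfect. Let $L_1/K$ be an unramified quadratic extension, with residue field $k_1$ and character $\chi$. Let $L_2/K$ be another separable quadratic extension, and let $L_3$ be the third quadratic subextension of $L=L_1L_2$. Embed $S=(\prod_i\R_{L_i/K}\Gm)/\Gm$ in a quasi-trivial torus $Q$ split by $L$, and put $T=Q/S$. Over $L_1$ the torus $T$ is split by a quadratic extension, so $T$ is tamely retract rational. For each field $E\supseteq K$ there is a functorial surjection
\[T(E)\to H^1(E,S)=D(E):=\ker\Bigl(\Br(E)\to\prod_i\Br(E\otimes_KL_i)\Bigr).\]

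\begin{lem}\label{brauer}
Let $\XX$ be a regular model of $F$ whose reduced closed fiber $X$ is smooth and geometrically connected. Assume that the residue extension $\kappa/k(X)$ of $FL_2/F$ at the generic point of $X$ is inseparable of degree two. Let $P\in X$ be a closed point with ramification index two in $\kappa$, whose class in $\Pic(X)$ is not a norm from $\Pic(X_{k_1})$. Then $\Sha(F,T)\ne1$.
\end{lem}

\begin{proof}
Take $\PP=\{P\}$. By Proposition~\ref{patching}, it suffices to show that $D(F_\wp)\ne D(F_U)+D(F_P)$.

Let $A$ be $\wh R_U$ or $\wh R_P$, and let $\beta\in D(\Frac A)$. It is the class of a cyclic algebra $(\chi,g)$, whose residue at a height one prime $v$ is $v(g)\chi$. If $v(t)=0$, this residue is split by each $L_i$. It is therefore zero, since the three characters have sum zero. If $v(t)>0$, it is zero because $L_2$ has ramification index one and purely inseparable residue extension at $v$. By purity for regular rings of dimension two, $\beta\in\Br(A)$.

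The point $P$ does not split in $k_1$, so $F_\wp L_2$ and $F_\wp L_3$ both have residue field $\kappa k_\wp$. Since $P$ is ramified in $\kappa$, some uniformizer $z$ of $k_\wp$ is the product of a square and a principal unit in $\kappa k_\wp$. The class $(\chi,z)\in\Br(k_\wp)=\Br(\wh R_\wp)$ then lies in $D(F_\wp)$.

Suppose that this class equals $\beta_U+\beta_P$, with $\beta_U\in D(F_U)$ and $\beta_P\in D(F_P)$. The reduction of $\beta_U$ is split by $k_1$, so it is $(\chi,f)$ for some $f\in k(X)^\times$. Now $(\chi,f)$ is unramified on $U$, and $(\chi,f/z)$ is unramified at $P$. So ${\rm div}(f)-P$ has even multiplicity at every point that does not split in $k_1$. It is therefore the norm of a divisor on $X_{k_1}$, contrary to the choice of $P$.
\end{proof}

\begin{ex}\label{wild curve}
Let $K=\Q_2$ and $L_2=\Q_2(\sqrt2)$. Let $\mathscr E$ be an elliptic curve over $\Z_2$ with ordinary reduction, so that $\mu_2\subset\mathscr E$. The group $\mu_2$ acts freely on $\mathscr E\times\Spec\Z_2[\sqrt2]$, by translation on the first factor and by scaling $\sqrt2$ on the second. The quotient $\XX$ is regular, since it has a regular finite flat cover. Its reduced closed fiber is the elliptic curve $X=\mathscr E_k/\mu_2$, and $\kappa=k(\mathscr E_k)$. The origin of $X$ is ramified in $\kappa$, and its class is not a norm because it has odd degree. So $\Sha(F,T)\ne1$ by Lemma~\ref{brauer}.

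Here the reduction graph is a monotonic tree, and the generic fiber is a torsor under $\mathscr E_K$, so its Jacobian has good reduction. But the closed fiber has multiplicity two.
\end{ex}

\begin{ex}\label{imperfect}
Let $X_0$ be an ordinary elliptic curve over $\F_2$. Put $\ell=\F_2(X_0)$ and $k=\ell^2$, and write $\ell=k(\sqrt a)$. Let $K=k((t))$ and $L_1=K\F_4$, and let $L_2=K(y)$ with $y^2+ty=a$. Take the smooth model $\XX=X_0\times\Spec R$, for which $\kappa=\ell(X)$. The generic point $\iota\in X_0(\ell)$ defines a closed point $P\in X$ with residue field $\ell$. Its pullback to $X_\ell$ is $2[\iota]$, so $P$ is ramified in $\kappa$.

If the class of $P$ were a norm, then $2\iota$ would be the trace of a point of $X_0(k\F_4)$. Up to translation, such a point is an endomorphism $\psi$ of $X_{0,\F_4}$ that factors through Frobenius. Since $X_0$ is ordinary, $\psi$ is defined over $\F_2$. Hence $2\psi=2$, and $\psi$ is the identity, which is absurd. So $\Sha(F,T)\ne1$ by Lemma~\ref{brauer}, although the curve has good reduction. Thus Theorem~\ref{iff} does not extend to imperfect residue fields.
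\end{ex}

\appendix

\section{A criterion for permutation lattices}

In this appendix we prove the result on lattices that was used in Lemma~\ref{not smooth}. Like Weiss's theorem \cite{Wei}, it recognizes permutation lattices for $p$-groups from their invariants, but the criterion here is numerical. We treat groups of order $p$ first, and then argue by induction.

Let $A\subseteq B$ be full $\Z_p$-lattices in a $\Q_p$-vector space $V$. Choose a basis $(e_i)$ of $B$ such that $(p^{j_i}e_i)$ is a basis of $A$. We call the $j_i$ the \emph{exponents} of $(A,B)$, and we put $w(A,B)=\sum p^{j_i}$. We will use the following observation.

\begin{itemize}
\item[$(*)$] Let $\chi:A\to\F_p$ be a non-zero homomorphism, and let $j=j_{i_0}$ be the largest exponent with $\chi(p^{j_{i_0}}e_{i_0})\ne0$. Then the exponents of $(\ker\chi,B)$ are those of $(A,B)$, with one $j$ replaced by $j+1$.
\end{itemize}
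Indeed, by subtracting multiples of $p^{j-j_i}e_{i_0}$ from the other $e_i$ with $j_i\le j$, we can arrange that $\chi(p^{j_i}e_i)=0$ for $i\ne i_0$.

Suppose that a finite group $\Gamma$ acts on $V$ and preserves $A$ and $B$. Let $\pi=|\Gamma|^{-1}\sum_{\sigma\in\Gamma}\sigma$, and write $(A,B)^\Gamma$ for the pair $(A^\Gamma,\pi B)$ of lattices in $V^\Gamma$. If $\Gamma'$ is normal in $\Gamma$, then $(A,B)^\Gamma=((A,B)^{\Gamma'})^{\Gamma/\Gamma'}$. For a $\Z_p[\Gamma]$-lattice $M$, we put $w_\Gamma(M)=w(M^\Gamma,\pi M)$.

\begin{lem}\label{cyclic}
If $C$ is a group of order $p$ that preserves $A$ and $B$, then $w((A,B)^C)\le w(A,B)$. Equality holds if and only if $(A,B)$ is a direct sum of pairs $(p^jN,N)$ with $N\simeq\Z_p$ or $N\simeq\Z_p[C]$.
\end{lem}

\begin{proof}
For the two kinds of pairs in the statement, both sides equal $p^j$ and $p^{j+1}$ respectively. For the rest, we argue by induction on the sum of the rank of $B$ and the length of $B/A$. Let $e$ be the largest exponent of $(A,B)$, and let $\nu=p\pi$. Since $p^eB\subseteq A$, the exponents of $(A,B)^C$ are at most $e+1$.

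Suppose that one of them equals $e+1$. Then there is a $y\in B$ with $\nu p^ey\notin pA$, so $p^ey$ generates a free $\F_p[C]$-submodule of $A/pA$. Thus $N=\Z_p[C]y$ is free and $p^eN$ is saturated in $A$. By duality, there is then an equivariant retraction $A\to p^eN$. Its extension to $V$ maps $B$ into $N$, since $p^eB\subseteq A$. So $(p^eN,N)$ is a direct summand of $(A,B)$, and we conclude by induction.

From now on, all exponents of $(A,B)^C$ are at most $e$. If $e=0$, the two sides of the inequality are $\dim V^C$ and $\dim V$, and the assertion is clear. If $e>0$, choose a $C$-fixed line $A'/A$ in $(A+p^{e-1}B)/A$. Replacing $A$ by $A'$ lowers one exponent of $(A,B)$ from $e$ to $e-1$, so it lowers $w(A,B)$ by $p^e-p^{e-1}$. Since $A^C$ has index $1$ or $p$ in $(A')^C$, it lowers $w((A,B)^C)$ by at most that amount, by $(*)$. The inequality follows by induction.

Suppose that equality holds for $(A,B)$. Then it holds for $(A',B)$, and passing from $(A')^C$ to $A^C$ raises an exponent from $e-1$ to $e$. By induction, $(A',B)=\bigoplus(p^{j_i}N_i,N_i)$ as in the statement. Write $A=\ker\chi$, with $\chi:A'\to\F_p$ invariant, and let $I$ be the set of $i$ with $\chi(p^{j_i}N_i)\ne0$. By $(*)$ for $(A',B)$, we have $j_i\le e-1$ for $i\in I$. Now $\chi$ vanishes on the invariants of the free summands. So by $(*)$ for $(A',B)^C$, there is an $i_0\in I$ with $N_{i_0}=\Z_pe_0$ trivial and $j_{i_0}=e-1$.

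For each other $i\in I$, choose an invariant map $\epsilon_i:N_i\to\Z_p$ with $\chi(p^{j_i}y)=\epsilon_i(y)\chi(p^{e-1}e_0)$. Replace $N_i$ by its image under $y\mapsto y-p^{e-1-j_i}\epsilon_i(y)e_0$. This gives a decomposition of $(A',B)$ of the same kind, in which $\chi$ vanishes on all summands except the one indexed by $i_0$. Hence $(A,B)$ has the asserted form.
\end{proof}

\begin{thm}\label{permutation}
Let $\Gamma$ be a finite $p$-group and let $M$ be a $\Z_p[\Gamma]$-lattice. Then $w_\Gamma(M)\le\rk M$, with equality if and only if $M$ is a permutation lattice.
\end{thm}

\begin{proof}
We have $w_\Gamma(\Z_p[\Gamma/H])=[\Gamma:H]$, so equality holds for permutation lattices. For the rest we use induction on $|\Gamma|$, and we assume that $\Gamma\ne1$. For each maximal subgroup $\Gamma'$, Lemma~\ref{cyclic} and induction give $w_\Gamma(M)\le w_{\Gamma'}(M)\le\rk M$.

Suppose that $w_\Gamma(M)=\rk M$. Since $w_\Gamma$ is additive, we may assume that $M$ is indecomposable. For each maximal subgroup $\Gamma'$, the restriction of $M$ to $\Gamma'$ is a permutation lattice, and the pair $(A,B)=(M,M)^{\Gamma'}$ decomposes as in Lemma~\ref{cyclic} under $C=\Gamma/\Gamma'$.

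First suppose that for some $\Gamma'$ this decomposition has a free summand. Consider the graded vector space
\[\gr=\bigoplus_j(A\cap p^jB)\big/\bigl((pA\cap p^jB)+(A\cap p^{j+1}B)\bigr).\]
It is an additive functor of the pair, and it sends $(p^jN,N)$ to $N/pN$ in degree $j$. So it has a free $\F_p[C]$-summand. Write $M=\bigoplus\Z_p[\Gamma'/H]^{m_H}$ over $\Gamma'$, with the $H$ pairwise non-conjugate. Correspondingly $\gr=\bigoplus V_H$, where $V_H$ has dimension $m_H$ and lies in degree $\log_p[\Gamma':H]$.

If $H$ and $H'$ are not conjugate, then every homomorphism $\Z_p[\Gamma'/H]\to\Z_p[\Gamma'/H']$ induces zero on $\gr$. This is clear if their orders differ. If their orders agree, the homomorphism attached to a double coset $HgH'$ sends the sum of all cosets to $[H:H\cap gH'g^{-1}]$ times the sum of all cosets, and this index is divisible by $p$. Hence the image of $\End_{\Gamma'}(M)$ in $\End(\gr)$ is $\prod\End(V_H)$. This algebra is normalized by $C$, so $C$ permutes the $V_H$.

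There is an $f\in\prod\End(V_H)$ such that $\sum_{\sigma\in C}\sigma f\sigma^{-1}$ is a non-zero idempotent. If $C$ moves some $V_H$, take the projection onto it. Otherwise some $V_H$ has a free summand $\F_p[C]v$. In that case take the projection onto $\F_pv$ that kills the other translates of $v$, a $C$-stable complement in $V_H$, and the other $V_{H'}$. Lift $f$ to $\End_{\Gamma'}(M)$. Its relative trace in the local ring $\End_\Gamma(M)$ is not topologically nilpotent, and so is a unit. By Higman's criterion, $M$ is a direct summand of the permutation lattice induced from its restriction to $\Gamma'$. The lattices $\Z_p[\Gamma/H]$ are indecomposable, so $M$ is a permutation lattice by the Krull--Schmidt theorem.

In the remaining case, $M^{\Gamma'}=M^\Gamma$ for every maximal subgroup $\Gamma'$. Let $\Gamma_0$ be the Frattini subgroup. Each irreducible $\Q_p$-representation of the elementary abelian group $\Gamma/\Gamma_0$ is trivial on a maximal subgroup, so $M^{\Gamma_0}=M^\Gamma$. Put $\ov M=M/pM$. Since $M$ is a permutation lattice over $\Gamma_0$, we have $\ov M{}^{\Gamma_0}=M^{\Gamma_0}/p$, and hence $\ov M{}^{\Gamma_0}=\ov M{}^\Gamma$.

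If $m\in\ov M$ is $\Gamma$-invariant modulo $\ov M{}^\Gamma$, then $\sigma\mapsto\sigma m-m$ is a homomorphism $\Gamma\to\ov M{}^\Gamma$. It vanishes on $\Gamma_0$, so $m\in\ov M{}^\Gamma$. Thus $\ov M/\ov M{}^\Gamma$ has no non-zero invariants, and is therefore zero. So $\Gamma_0$ fixes a permutation basis of $M$, and $M=M^{\Gamma_0}=M^\Gamma$ is a trivial lattice.
\end{proof}

\begin{thebibliography}{CHHKPS22}

\bibitem[BoS68]{BoS} A.~Borel and T.~A.~Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968), 443--497.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[B\v CS25]{BCS} A.~Bouthier, K.~\v Cesnavi\v cius, and F.~Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[BrS26]{BrS} M.~Bruneaux and F.~Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.

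\bibitem[\v Ces22]{Ces} K.~\v Cesnavi\v cius, \emph{Grothendieck--Serre in the quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022), e9.

\bibitem[CHHKPS20]{CHHKPS20} J.-L.~Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala, and V.~Suresh, \emph{Local-global principles for tori over arithmetic curves}, Algebr. Geom. \textbf{7} (2020), 607--633.

\bibitem[CHHKPS22]{CHHKPS22} J.-L.~Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala, and V.~Suresh, \emph{Local-global principles for constant reductive groups over semi-global fields}, Michigan Math. J. \textbf{72} (2022), 77--144; arXiv:2108.12349.

\bibitem[CTPS16]{CTPS} J.-L.~Colliot-Th\'el\`ene, R.~Parimala, and V.~Suresh, \emph{Lois de r\'eciprocit\'e sup\'erieures et points rationnels}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4219--4255.

\bibitem[CTS77]{CTS77} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La R-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 175--229.

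\bibitem[CTS87]{CTS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[Gil97]{Gil97} P.~Gille, \emph{La R-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

\bibitem[Gil02]{Gil02} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups \textbf{7} (2002), 231--245; erratum, \textbf{10} (2005), 267--269.

\bibitem[GP23]{GP1} P.~Gille and R.~Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

\bibitem[GP24]{GP2} P.~Gille and R.~Parimala, \emph{Local-global principle for over semiglobal fields}, arXiv:2406.17355.

\bibitem[Gre66]{Gre} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

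\bibitem[HHK09]{HHK09} D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[HHK15]{HHK15} D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. \textbf{137} (2015), 1559--1612.

\bibitem[Liu02]{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Ric77]{Ric} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem[Saw26]{Saw} A.~Sawant, \emph{Retract rationality, R-equivalence and weak approximation in semisimple simply connected groups}, arXiv:2612.19010.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

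\bibitem[Wei88]{Wei} A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. \textbf{127} (1988), 317--332.

\end{thebibliography}

\end{document}
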